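\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tm}{\tau_-}
\newcommand{\tP}{\tau_{\rm P}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\acp}{\alpha_{\rm C}}
\newcommand{\PD}{\mathcal P}

\title{A short proof of the critical curve for Nakao's problem\\ in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgiev and Kita recently found the critical curve for the weakly coupled system of a damped wave equation and a wave equation in three space dimensions.
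We give a short, self-contained proof of both halves of their result.
For global existence, one explicit supersolution gives the weighted estimates for the damped wave equation, and Newton's theorem gives the Duhamel estimate for the wave equation.
For blow-up, we integrate the wave component in time and apply Hardy's inequality.
This treats the subcritical region and both critical segments by a single argument.
Neither half uses an estimate for the Bessel kernel of the damped wave equation.
\end{abstract}

\section{Introduction}

\subsection{Nakao's problem and related topics}

Let \(p,q>1\). Nakao's problem asks for the curve in the \((p,q)\)-plane that separates small-data global existence from finite-time blow-up for
\begin{equation}\label{eq:nakao}
\left\{
\begin{aligned}
 &\partial_t^2 u-\Delta u+\partial_t u=|v|^p, && t>0,\ x\in\R^3,\\
 &\partial_t^2 v-\Delta v=|u|^q, && t>0,\ x\in\R^3,\\
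 &(u,\partial_t u,v,\partial_t v)(0,x)=(u_0,u_1,v_0,v_1)(x), && x\in\R^3.
\end{aligned}
\right.
\end{equation}
The difficulty is that \(u\) spreads diffusively over \(|x|\lesssim\sqrt t\), while \(v\) concentrates near \(|x|=t\).

For a single equation in \(\R^3\), the threshold is the Fujita exponent \(5/3\) in the heat and damped wave cases \cite{Fujita,Todorova-Yordanov,Zhang}, and it is \(1+\sqrt2\) in the wave case \cite{John}.
Systems of two heat equations, two damped wave equations and two wave equations were studied in \cite{Escobedo-Herrero}, \cite{Sun-Wang} and \cite{DGM}, respectively.

For the mixed system \eqref{eq:nakao}, blow-up regions were found by Wakasugi \cite{Wakasugi}, Chen and Reissig \cite{Chen-Reissig}, and Kita and Kusaba \cite{Kita-Kusaba}.
Global existence regions were found by Chen \cite{Chen} and by Georgiev and Kita \cite{GK1}.
Georgiev and Kita \cite{GK2} then closed the gap, showing that the critical curve is \(\acp=0\), where
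\begin{equation}\label{eq:alphaC}
        \acp:=\frac{p+1}{pq-1}-\frac m2,
        \qquad m:=\min\{p,3\}.
\end{equation}
Phan \cite{Phan} has since settled the two-dimensional problem by pointwise kernel estimates and test functions.

The existence proof in \cite{GK2} takes its main tool, a weighted Duhamel estimate for the damped wave equation, from the separate paper \cite{GK1}.
The blow-up proof derives three successive pointwise lower bounds, one of them from the asymptotics of a Bessel function.
It then argues separately for \(\acp>0\), for \(\acp=0\) with \(p<3\), and for \(\acp=0\) with \(p\ge3\).
We reprove both theorems without using any result of \cite{GK1,GK2}. There are three changes.

First, we estimate the damped component by comparison with the function
\[
        (1-e^{-t/4})\;h\bigl(t-\sqrt{1+|x|^2}\,\bigr)\;e^{(T+t)\Delta}|x|^{-2\alpha},
\]
where \(h\) is positive, bounded and increasing.
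When the damping term acts on \(h\), it produces a positive term concentrated near the light cone, which dominates \(|v|^p\).
Second, we bound the retarded potential of \(|u|^q\) by a static radial potential, so that no decomposition of space-time is needed.
Third, we replace all the pointwise lower bounds by one integral inequality, Lemma~\ref{lem:lower}.
Applied twice, it gives blow-up whenever \(\acp\ge0\).

Several ingredients have precedents.
The function spaces and the contraction scheme are those of \cite{GK2}.
The factor \(h\) is modelled on Alinhac's ghost weight \cite{Alinhac}, used here in a barrier rather than in an energy.
Sobajima and Wakasugi \cite{Sobajima-Wakasugi} used self-similar solutions of the heat equation as weights in energy estimates for damped waves.
Fujiwara and Georgiev \cite{Fujiwara-Georgiev} built supersolutions of a one-dimensional damped wave equation from a time-shifted linear solution and a bounded increasing function of \(t\).
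Our test function bound is the standard one of \cite{Zhang,Wakasugi,GK2}.
The observation that the parabolic region feeds a logarithmically divergent tail of \(v\) is due to \cite{GK2}, and Lemma~\ref{lem:lower} is an integrated version of that mechanism.
Hardy's inequality plays a role similar to that of the maximal inequality in Yordanov and Zhang \cite{Yordanov-Zhang}.

\subsection{Main results}

We keep the notation of \cite{GK2}:
\[
        \la\xi\ra:=1+|\xi|,\qquad
        \tm:=\la t-|x|\ra,\qquad
        \tP:=\la t+|x|^2\ra,\qquad
        B_R:=\{|x|\le R\}.
\]
The symbols \(\lesssim\) and \(\simeq\) denote one-sided and two-sided bounds up to positive constants.
Since \(|x|\le1+|x|^2\), for \(t\ge0\) we have
\begin{equation}\label{eq:weights}
        \tm\le2\tP,\qquad \tP\le2(\tm+|x|^2).
\end{equation}

Write \(\PD:=\partial_t^2-\Delta+\partial_t\).
Let \(D(t)f\) and \(W(t)f\) be the solutions of \(\PD w=0\) and \((\partial_t^2-\Delta)w=0\), respectively, with data \((0,f)\).
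We use Kirchhoff's formula
\begin{equation}\label{eq:kirchhoff}
        W(t)f(x)=\frac t{4\pi}\int_{\mathbb S^2}f(x+t\omega)\dd\omega
\end{equation}
and the following classical fact (see \cite{Nishihara}).
\begin{equation}\label{eq:positive}
\begin{gathered}
        \text{\(D(t)\) and \(W(t)\) are convolutions with nonnegative measures}\\
        \text{supported in \(B_t\) and of mass at most \(t\).}
\end{gathered}
\end{equation}
For \(D\), this holds because \(z=e^{t/2}D(t)f\) solves \(z(t)=W(t)f+\frac14\int_0^tW(t-s)z(s)\dd s\), whose Neumann series consists of positive operators, and because \(D(t)1=1-e^{-t}\).

Put
\begin{gather*}
        K_D[f_0,f_1]:=\partial_tD(t)f_0+D(t)(f_0+f_1),\qquad
        K_W[f_0,f_1]:=\partial_tW(t)f_0+W(t)f_1,\\
        L_A[F](t):=\int_0^tA(t-s)F(s)\dd s\qquad(A=D,W).
\end{gather*}
The integral form of \eqref{eq:nakao} is
\begin{equation}\label{eq:mild}
        u=K_D[u_0,u_1]+L_D[|v|^p],\qquad
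        v=K_W[v_0,v_1]+L_W[|u|^q].
\end{equation}
For \(\alpha,\beta>0\), let \(X_\alpha\) and \(Y_\beta\) be the Banach subspaces of \(L^\infty_{t,x}:=L^\infty((0,\infty)\times\R^3)\) defined by the norms
\[
        \norm F_{X_\alpha}:=\norm{\tP^\alpha F}_{L^\infty_{t,x}},\qquad
        \norm F_{Y_\beta}:=\bigl\|\tP^{1/2}\tm^\beta F\bigr\|_{L^\infty_{t,x}}.
\]
By a global mild solution we mean a pair in \(X_\alpha\times Y_\beta\) satisfying \eqref{eq:mild} almost everywhere.
The data are measured by \(\mathcal N_0:=\mathcal N_D+\mathcal N_W\), where
\begin{align*}
\mathcal N_D&:=\|\la x\ra^{2\alpha}u_0\|_{L^\infty}
  +\|\la x\ra^{2\alpha}\nabla u_0\|_{L^\infty}
  +\|\la x\ra^{2\alpha}u_1\|_{L^\infty},\\
\mathcal N_W&:=\|\la x\ra^{1+\beta}v_0\|_{L^\infty}
  +\|\la x\ra^{2+\beta}\nabla v_0\|_{L^\infty}
  +\|\la x\ra^{2+\beta}v_1\|_{L^\infty}.
\end{align*}

\begin{theorem}\label{thm:global}
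Suppose that \(p,q>1\) and \(\acp<0\). Let \(\alpha,\beta>0\) satisfy
\begin{equation}\label{eq:choice}
        \alpha<\frac32,\qquad \alpha\le\frac p2,\qquad
        \frac{\alpha+1}p-\frac12<\beta\le\alpha q-\frac32.
\end{equation}
Then there is \(\varepsilon_0>0\) with the following property.
For all data \((u_0,u_1),(v_0,v_1)\in W^{1,\infty}(\R^3)\times L^\infty(\R^3)\) with \(\mathcal N_0\le\varepsilon_0\), problem \eqref{eq:nakao} has exactly one global mild solution, and
\begin{equation}\label{eq:global-bound}
        \norm u_{X_\alpha}+\norm v_{Y_\beta}\lesssim\mathcal N_0.
\end{equation}
\end{theorem}

\begin{remark}
Such \(\alpha,\beta\) always exist.
The interval for \(\beta\) contains a positive number when \(\alpha>(p+1)/(pq-1)\) and \(\alpha q>3/2\).
Both inequalities hold for \(\alpha\) slightly below \(m/2\), since \(\acp<0\) implies \(mq>3\).

Theorem~\ref{thm:global} contains \cite[Theorem~1.1]{GK2}, where all the inequalities in \eqref{eq:choice} are strict.
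For \(p<3\), the additional endpoint \(\alpha=p/2\) matches the lower bound for \(u\) in \cite[Lemma~3.4]{GK2}.
\end{remark}

Blow-up refers to the maximal solution in the next standard statement.
It is \cite[Proposition~1.4]{GK2}, and we include a proof in Appendix~\ref{app:local}.

\begin{proposition}\label{prop:local}
Let \(p,q>1\) and \((u_0,u_1),(v_0,v_1)\in H^2(\R^3)\times H^1(\R^3)\).
Then \eqref{eq:nakao} has a unique maximal solution
\begin{equation}\label{eq:class}
        u,v\in\bigcap_{j=0}^2C^j\bigl([0,T_m);H^{2-j}(\R^3)\bigr),\qquad 0<T_m\le\infty.
\end{equation}
It satisfies \eqref{eq:mild}, and if \(T_m<\infty\), then
\begin{equation}\label{eq:alternative}
        \limsup_{t\uparrow T_m}\bigl(\norm{u(t)}_{L^\infty}+\norm{v(t)}_{L^\infty}\bigr)=\infty.
\end{equation}
\end{proposition}

\begin{corollary}\label{cor:global}
If the small data in Theorem~\ref{thm:global} also belong to \(H^2\times H^1\), then \(T_m=\infty\) and the maximal solution satisfies \eqref{eq:global-bound}.
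\end{corollary}

\begin{theorem}\label{thm:blowup}
Suppose that \(p,q>1\) and \(\acp\ge0\).
Let \((u_0,u_1),(v_0,v_1)\in H^2(\R^3)\times H^1(\R^3)\) satisfy
\begin{equation}\label{eq:sign}
        u_0+u_1\ge0,\qquad v_0=0,\qquad v_1\ge0,\qquad (u_0,u_1,v_1)\ne(0,0,0).
\end{equation}
Then \(T_m<\infty\), and \eqref{eq:alternative} holds.
\end{theorem}

This contains \cite[Theorem~1.6]{GK2}, in which \(u_0=v_0=0\) and \(u_1,v_1\) are nonnegative, smooth, supported in \(B_2\) and positive on \(B_1\).

Theorem~\ref{thm:global} is proved in Section~2 and Theorem~\ref{thm:blowup} in Section~3. The two sections are independent of each other.

\section{Global existence}

Differentiating \eqref{eq:kirchhoff} shows that, for \((f_0,f_1)\in W^{1,\infty}\times L^\infty\) and almost every \((t,x)\),
\begin{equation}\label{eq:KW}
        |K_W[f_0,f_1](t,x)|\le\frac1{4\pi}\int_{\mathbb S^2}
        \bigl(|f_0|+t|\nabla f_0|+t|f_1|\bigr)(x+t\omega)\dd\omega.
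\end{equation}

\subsection{Weighted estimates for the linear damped wave equation}

\begin{lemma}\label{lem:barrier}
If \(0<\alpha<3/2\) and \(\gamma>1\), then
\begin{equation}\label{eq:barrier}
        L_D\bigl[\tP^{-\alpha}(\tm^{-\gamma}+e^{-t/4})\bigr]\lesssim\tP^{-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Decreasing \(\gamma\) increases the left-hand side, so we may assume \(1<\gamma<2\).

Since \(2\alpha<3\), the function \(|x|^{-2\alpha}\) is locally integrable. Let \(H(t,x):=e^{t\Delta}|x|^{-2\alpha}\).
Then \(H\) is positive and smooth on \(([0,\infty)\times\R^3)\setminus\{(0,0)\}\).
(For smoothness at \(t=0\), split \(|x|^{-2\alpha}\) into an integrable part supported near the origin and a smooth part with bounded derivatives.)
Moreover, \(H(\lambda^2t,\lambda x)=\lambda^{-2\alpha}H(t,x)\).
Scaling to the compact set \(\{t\ge0,\ t+|x|^2=1\}\) gives
\begin{equation}\label{eq:H}
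        H\simeq(t+|x|^2)^{-\alpha},\qquad
        |\partial_t^j\nabla^kH|\lesssim(t+|x|^2)^{-j-k/2}H.
\end{equation}

For a parameter \(T\ge1\), put
\[
        \ell(x):=\sqrt{1+|x|^2},\qquad
        h(\sigma):=1+\int_{-\infty}^\sigma(T^2+s^2)^{-\gamma/2}\dd s,
\]
and
\[
        a:=H(T+t,x),\qquad b:=h(t-\ell),\qquad g:=h'(t-\ell).
\]
As \(\gamma>1\), we have \(1\le b\lesssim1\) uniformly in \(T\).
Also \(|h''|\le h'/T\) and, uniformly in \(T\), \(g\gtrsim(T+t+|x|^2)^{-\gamma}\).
Together with \eqref{eq:H}, this gives \(|a_t|+|\nabla a|\lesssim T^{-1/2}a\) and \(b|a_{tt}|\lesssim T^{\gamma-2}ag\).
We can therefore fix \(T\) so large that
\begin{equation}\label{eq:small}
        b|a_{tt}|\le\tfrac14ag,\qquad
        |h''|\le\tfrac14h',\qquad
        |a_t|+|\nabla a|\le\tfrac18a.
\end{equation}
Since \(a_t=\Delta a\), \(|\nabla\ell|\le1\) and \(\Delta\ell\ge0\), it follows that
\begin{align*}
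        \PD(ab)
        &=ag(1+\Delta\ell)+ba_{tt}+a\,h''(t-\ell)\,(1-|\nabla\ell|^2)
          +2g\,(a_t+\nabla\ell\cdot\nabla a)\\
        &\ge\bigl(1-\tfrac14-\tfrac14-\tfrac14\bigr)ag=\tfrac14ag.
\end{align*}

Now let \(\chi(t):=1-e^{-t/4}\) and \(U:=\chi ab\).
Using \(\chi''+\chi'=\frac34\chi'\) and \eqref{eq:small}, we find
\begin{align*}
        \PD U&=\chi\PD(ab)+\tfrac34\chi'ab+2\chi'(a_tb+ag)\\
        &\ge\bigl(\tfrac14\chi+2\chi'\bigr)ag+\tfrac12\chi'ab
        \ \ge\ \tfrac14ag+\tfrac18e^{-t/4}a.
\end{align*}
With \(T\) fixed, we have \(a\simeq\tP^{-\alpha}\) and \(g\simeq\tm^{-\gamma}\). Hence
\[
        \PD U\gtrsim\tP^{-\alpha}(\tm^{-\gamma}+e^{-t/4}),\qquad U\lesssim\tP^{-\alpha}.
\]
Finally, \(U\) is smooth, \(U(0)=0\) and \(U_t(0)\ge0\).
Duhamel's formula applies to every smooth function, by finite propagation speed.
With \eqref{eq:positive}, it gives
\[
        U=D(t)U_t(0)+L_D[\PD U]\ge L_D[\PD U],
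\]
and \eqref{eq:barrier} follows.
\end{proof}

\begin{proposition}\label{prop:damped}
If \(0<\alpha<3/2\) and \(\gamma>1\), then
\[
        \norm{L_D[F]}_{X_\alpha}\lesssim\norm{\tP^\alpha\tm^\gamma F}_{L^\infty_{t,x}},
        \qquad
        \norm{K_D[u_0,u_1]}_{X_\alpha}\lesssim\mathcal N_D.
\]
\end{proposition}

\begin{proof}
The first bound follows from \eqref{eq:positive} and \eqref{eq:barrier}.
For the second, put \(Z:=e^{-t/2}K_W[u_0,u_1+u_0/2]\).
This function has data \((u_0,u_1)\) and satisfies \(\PD Z=-Z/4\), so
\[
        K_D[u_0,u_1]=Z+\tfrac14L_D[Z].
\]
By \eqref{eq:KW} and the inequalities \(\la x\ra\le\la t\ra\la x+t\omega\ra\) and \(\tP\le\la t\ra\la x\ra^2\),
\[
        |Z|\lesssim\mathcal N_De^{-t/2}\la t\ra^{1+2\alpha}\la x\ra^{-2\alpha}
        \lesssim\mathcal N_De^{-t/4}\tP^{-\alpha}.
\]
Thus \eqref{eq:barrier} also controls \(L_D[Z]\).
\end{proof}

\subsection{Weighted estimates for the linear wave equation}

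The first estimate below is \cite[Proposition~2.5]{GK2}, here with a different proof. The second is classical; compare \cite{Asakura}.

\begin{proposition}\label{prop:wave}
If \(\beta>0\), then
\[
        \norm{L_W[F]}_{Y_\beta}\lesssim\bigl\|\tP^{\beta+3/2}F\bigr\|_{L^\infty_{t,x}},
        \qquad
        \norm{K_W[v_0,v_1]}_{Y_\beta}\lesssim\mathcal N_W.
\]
\end{proposition}

\begin{proof}
Fix \((t,x)\), and write \(r=|x|\) and \(\tau=\tm(t,x)\). By \eqref{eq:kirchhoff},
\[
        L_W[F](t,x)=\frac1{4\pi}\int_{|x-y|\le t}\frac{F(s,y)}{|x-y|}\dd y,
        \qquad s:=t-|x-y|.
\]
The triangle inequality gives \(|t-r|\le s+|y|\), and hence \(\tau+|y|^2\le2\tP(s,y)\).
By Newton's theorem, the mean of \(|x-y|^{-1}\) over the sphere \(|y|=\lambda\) is \(1/\max\{r,\lambda\}\). Therefore
\[
        L_W\bigl[\tP^{-\beta-3/2}\bigr](t,x)
        \lesssim\int_{\R^3}\frac{(\tau+|y|^2)^{-\beta-3/2}}{\max\{r,|y|\}}\dd y
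        \lesssim\tau^{-\beta}\min\{r^{-1},\tau^{-1/2}\}
        \lesssim\tau^{-\beta}\tP^{-1/2}.
\]
Here we substituted \(y=\sqrt\tau\,y'\) and then used \eqref{eq:weights}. This proves the first bound.

For the second, \eqref{eq:KW} and \(\la x+t\omega\ra\le\la t+r\ra\) give \(|K_W[v_0,v_1]|\le\mathcal N_W\la t+r\ra S\), where
\[
        S:=\frac1{4\pi}\int_{\mathbb S^2}\la x+t\omega\ra^{-2-\beta}\dd\omega
        =\frac1{2rt}\int_{|t-r|}^{t+r}\lambda\la\lambda\ra^{-2-\beta}\dd\lambda.
\]
The first expression is at most \(\tau^{-2-\beta}\), and the second is at most \(\tau^{-\beta}/(2\beta rt)\).
Since \(\tau^2+4rt\ge\frac12\la t+r\ra^2\), we obtain \(S\lesssim\la t+r\ra^{-2}\tau^{-\beta}\).
It remains to note that \(\tP^{1/2}\le\la t+r\ra\).
\end{proof}

\subsection{Existence of global mild solutions}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Put \(\gamma:=p(\beta+\frac12)-\alpha\). By \eqref{eq:choice} and \eqref{eq:weights}, we have \(\gamma>1\) and
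\[
        \tP^\alpha\tm^\gamma\bigl(\tP^{-1/2}\tm^{-\beta}\bigr)^p=(\tm/\tP)^{p/2-\alpha}\lesssim1,
        \qquad
        \tP^{\beta+3/2}\bigl(\tP^{-\alpha}\bigr)^q\le1.
\]
Let \(\Phi(u,v)\) be the pair of right-hand sides in \eqref{eq:mild}, and give \(X_\alpha\times Y_\beta\) the sum norm.
Propositions~\ref{prop:damped} and~\ref{prop:wave} and the mean value theorem yield
\[
        \norm{\Phi(0)}\le C\mathcal N_0,\qquad
        \norm{\Phi(z)-\Phi(\tilde z)}\le C(\delta^{p-1}+\delta^{q-1})\norm{z-\tilde z}
        \quad\text{if }\norm z,\norm{\tilde z}\le\delta.
\]
Choose \(\delta>0\) so that this Lipschitz constant is at most \(1/2\), and let \(\varepsilon_0:=\delta/(2C)\).
Then \(\Phi\) is a contraction of the closed ball of radius \(\delta\) into itself.
Its fixed point has norm at most \(2\norm{\Phi(0)}\), which is \eqref{eq:global-bound}.

For uniqueness, take two bounded solutions of \eqref{eq:mild} on a time interval \((0,T)\).
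Let \(d(t)\) be the \(L^\infty((0,t)\times\R^3)\) norm of their difference.
By \eqref{eq:positive}, \(d(t)\lesssim\int_0^t(t-s)d(s)\dd s\), so \(d=0\) by Gronwall's inequality.
\end{proof}

\section{Finite-time blow-up}

In this section we assume the hypotheses of Theorem~\ref{thm:blowup} and suppose that \(T_m=\infty\).
Then
\begin{equation}\label{eq:v}
        v(t)=W(t)v_1+\int_0^tW(t-s)|u(s)|^q\dd s\ge0.
\end{equation}
No sign information on \(u\) will be needed.

\subsection{Integral upper bounds from test functions}

Fix a smooth \(\eta:[0,\infty)\to[0,1]\) that equals \(1\) on \([0,1/2]\) and vanishes on \([1,\infty)\).
Fix also an integer \(k\ge2\max\{p',q'\}\), where primes denote conjugate exponents.
For \(R\ge1\), let
\[
        \Psi_R:=\bigl[\eta(t/R^2)\,\eta(|x|/R)\bigr]^k,\qquad
        I_R:=\iint v^p\Psi_R\dd x\dd t,\qquad
        J_R:=\iint|u|^q\Psi_R\dd x\dd t,
\]
with integrals over \((0,\infty)\times\R^3\). They are finite by \eqref{eq:class}.

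\begin{lemma}\label{lem:upper}
For \(R\ge1\),
\begin{equation}\label{eq:upper}
        I_R^q\lesssim R^{3q-5}J_R,\qquad I_R\lesssim R^{3-m}.
\end{equation}
\end{lemma}

\begin{proof}
The function \(\Psi_R\) is supported in \([0,R^2]\times B_R\) and satisfies \(\partial_t\Psi_R(0,\cdot)=0\). Moreover,
\[
        |\partial_t\Psi_R|+|\partial_t^2\Psi_R|+|\Delta\Psi_R|
        \lesssim R^{-2}\Psi_R^{1-2/k}
        \le R^{-2}\min\bigl\{\Psi_R^{1/p},\Psi_R^{1/q}\bigr\}.
\]
Multiply each equation by \(\Psi_R\), integrate by parts, and apply H\"older's inequality:
\begin{align*}
        I_R+\int(u_0+u_1)\Psi_R(0,x)\dd x
        &=\iint u\,(\partial_t^2-\Delta-\partial_t)\Psi_R\dd x\dd t\lesssim R^{3-5/q}J_R^{1/q},\\
        J_R+\int v_1\Psi_R(0,x)\dd x
        &=\iint v\,(\partial_t^2-\Delta)\Psi_R\dd x\dd t\lesssim R^{3-5/p}I_R^{1/p}.
\end{align*}
The data terms are nonnegative by \eqref{eq:sign}.
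Hence \(I_R^q\lesssim R^{3q-5}J_R\) and \(J_R^p\lesssim R^{3p-5}I_R\).
Eliminating \(J_R\) gives \(I_R^{pq-1}\lesssim R^{3(pq-1)-2(p+1)}\).
By \eqref{eq:alphaC}, this says \(I_R\lesssim R^{3-m-2\acp}\), and \(\acp\ge0\).
\end{proof}

\subsection{An integral lower bound}

The source of \(v\) in the parabolic cylinder of size \(\rho\) has total mass
\[
        M(\rho):=\int_{B_\rho}v_1\dd y+\int_0^{\rho^2}\!\!\int_{B_\rho}|u|^q\dd y\dd s.
\]
The function \(M\) is nondecreasing, and \(M(\rho)\ge J_\rho\).
We shall use Hardy's inequality \cite[Theorem~327]{HLP}: for \(p>1\), \(N>0\) and measurable \(f\ge0\),
\begin{equation}\label{eq:hardy}
        \int_0^N\Bigl(\frac1\zeta\int_0^\zeta f(\sigma)\dd\sigma\Bigr)^p\dd\zeta
        \le(p')^p\int_0^Nf(\zeta)^p\dd\zeta.
\end{equation}

\begin{lemma}\label{lem:lower}
For \(R\ge1\),
\begin{equation}\label{eq:lower}
        I_{4R}\gtrsim R^{3-m}\int_1^R\rho^{m+1-3p}M(\rho)^p\dd\rho.
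\end{equation}
\end{lemma}

\begin{proof}
Let \(\rho\ge1\), and let \(w\ge0\) be supported in \(B_\rho\).
By \eqref{eq:kirchhoff}, \(W(\sigma)w(x)\) vanishes unless \(\bigl|\sigma-|x|\bigr|\le\rho\), and
\[
        \int_0^\infty W(\sigma)w(x)\dd\sigma
        =\frac1{4\pi}\int_{B_\rho}\frac{w(y)}{|x-y|}\dd y
        \ge\frac1{4\pi(|x|+\rho)}\int_{B_\rho}w\dd y.
\]
In \eqref{eq:v}, keep only the sources \(w=\mathbf 1_{B_\rho}v_1\) and \(w=\mathbf 1_{B_\rho}|u(s)|^q\) with \(0\le s\le\rho^2\).
All of them reach \(x\) at times \(t\) with \(\bigl|t-|x|\bigr|\le\rho^2+\rho\le2\rho^2\).
Extend \(v\) by zero to \(t<0\). Then Tonelli's theorem gives, for almost every \(x\) and all \(\rho\ge1\),
\begin{equation}\label{eq:mass}
        \int_{|x|-2\rho^2}^{|x|+2\rho^2}v(t,x)\dd t\ge\frac{M(\rho)}{4\pi(|x|+\rho)}.
\end{equation}

For \(x\in B_R\), apply \eqref{eq:hardy} with \(f(\zeta)=v(|x|+\zeta,x)+v(|x|-\zeta,x)\) and \(N=2R^2\), and substitute \(\zeta=2\rho^2\).
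Since \(|x|+N\le3R^2\), inequality \eqref{eq:mass} yields
\begin{equation}\label{eq:line}
        \int_0^{3R^2}v(t,x)^p\dd t
        \gtrsim\int_1^R\Bigl(\frac{M(\rho)}{\rho^2(|x|+\rho)}\Bigr)^p\rho\dd\rho.
\end{equation}
For \(1\le\rho\le R\), integration over \(B_R\) and over \(B_\rho\) gives
\[
        \int_{B_R}\frac{\dd x}{(|x|+\rho)^p}
        \gtrsim\max\{R^{3-p},\rho^{3-p}\}=R^{3-m}\rho^{m-p}.
\]
Now integrate \eqref{eq:line} over \(B_R\).
Since \(\Psi_{4R}=1\) on \([0,3R^2]\times B_R\), we obtain \eqref{eq:lower}.
\end{proof}

\subsection{Subcritical and critical cases}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Constants may now depend on the solution, but not on \(R\) or \(\rho\).
If \(M\) vanished identically, then \(v_1=0\) and \(u\equiv0\), contrary to \eqref{eq:sign}.
So \(M(\rho)\gtrsim1\) for large \(\rho\).
Lemma~\ref{lem:lower} then gives an \(R_0\ge1\) such that
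\[
        I_R\gtrsim R^{3-m}\qquad(R\ge R_0).
\]
By the first inequality in \eqref{eq:upper},
\[
        M(\rho)\ge J_\rho\gtrsim\rho^{5-3q}I_\rho^q\gtrsim\rho^{5-mq}\qquad(\rho\ge R_0).
\]
We insert this into Lemma~\ref{lem:lower} once more. The resulting power of \(\rho\) is
\[
        m+1-3p+p(5-mq)=2(pq-1)\acp-1\ge-1.
\]
Together with the second inequality in \eqref{eq:upper}, this gives
\[
        1\gtrsim R^{m-3}I_{4R}\gtrsim\int_{R_0}^R\frac{\dd\rho}\rho\qquad(R\ge R_0),
\]
which is false for large \(R\).
Thus \(T_m<\infty\), and Proposition~\ref{prop:local} gives \eqref{eq:alternative}.
\end{proof}

\appendix
\section{Proof of local well-posedness}\label{app:local}

We use the following standard consequence of the linear energy estimates.
Let \(A=D\) or \(W\), \((f_0,f_1)\in H^2\times H^1\) and \(F\in L^1(0,T;H^1)\cap C([0,T];L^2)\).
Then \(K_A[f_0,f_1]+L_A[F]\) is the unique solution of the corresponding linear problem in \(\bigcap_{j=0}^2C^j([0,T];H^{2-j})\).

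\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let \(E:=L^2(\R^3)\cap C_0(\R^3)\), where \(C_0\) denotes the continuous functions vanishing at infinity.
The space \(H^2\) is continuously and densely embedded in \(E\).
By \eqref{eq:positive}, \(D(t)\) and \(W(t)\) have norm at most \(t\) on \(E\), and by density they are strongly continuous there.
The maps \(f\mapsto|f|^p\) and \(f\mapsto|f|^q\) are Lipschitz on bounded subsets of \(E\).
Thus \eqref{eq:mild} is a locally Lipschitz Volterra equation for \(z=(u,v)\) in \(E^2\), with a continuous free term.
The contraction principle gives a unique maximal solution \(z\in C([0,T_m);E^2)\), and \(z\) is unbounded in \(E^2\) if \(T_m<\infty\).

Suppose that \(T\le T_m\) is finite and that \(z\) is bounded on \([0,T)\times\R^3\).
For \(y\in\R^3\), put \(\delta_yz:=z(\cdot,\cdot+y)-z\).
The free term is bounded in \(H^1\) on \([0,T]\), so \eqref{eq:mild} and \eqref{eq:positive} give
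\[
        \norm{z(t)}_{L^2}\le C+C\int_0^t\norm{z(s)}_{L^2}\dd s,\qquad
        \norm{\delta_yz(t)}_{L^2}\le C|y|+C\int_0^t\norm{\delta_yz(s)}_{L^2}\dd s
\]
for \(t<T\).
By Gronwall's inequality, \(z\) is bounded in \(H^1\) on \([0,T)\).
Taking \(T=T_m<\infty\), we see that a bound in \(L^\infty\) would imply a bound in \(E^2\). This proves \eqref{eq:alternative}.
Taking \(T<T_m\), we see that \(|v|^p\) and \(|u|^q\) belong to \(L^\infty(0,T;H^1)\cap C([0,T];L^2)\), and the linear theory gives \eqref{eq:class}.
Conversely, every solution in the class \eqref{eq:class} solves \eqref{eq:mild} in \(E^2\), so it is a restriction of \(z\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
The uniqueness argument at the end of Section~2 shows that the maximal solution agrees with the global mild solution on \([0,T_m)\).
It is therefore bounded, which rules out \eqref{eq:alternative}.
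\end{proof}

\end{document}
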